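# Tight Bounds for Online Frame Goodput Maximization with Multiple Streams in Network Switches

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *max frame goodput* problem, $M$ streams share a FIFO buffer of size $B$. Each stream sends frames of $k$ packets one after another, and a frame counts only if all its packets are transmitted. Scalosub, Marbach and Liebeherr introduced the problem in 2010 and placed its deterministic competitive ratio between $\Omega(kM/B)$ and $O((kMB+M)^{k+1})$.

We show that the ratio is $\Theta((1+M/B)^{k-1})$ for every fixed $k$. If $B\ge k^2$ and $M\ge k^2B$, it is $\Theta((M/B)^{k-1}/(k-1)!)$ with absolute constants. If $B\ge 2k$ and $M\le kB$, it grows as $2^{\Theta(\sqrt{kM/B})}$. We also treat order-respecting streams, whose frames may overlap in time. By extending the middle-drop technique of Kawahara, Kobayashi and Miyazaki, we show that the ratio for such streams is $\Theta(M(1+M/B)^{k-1})$ for every fixed $k$, whereas the randomized ratio is $\Theta(kM)$ for $B\ge 2k$.

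## 1 Introduction

A video frame is usually too large for one packet, so the sender splits it into several, and the receiver needs all of them. A congested switch that drops packets carelessly may therefore forward many packets and few usable frames. Competitive analysis [2] has been applied to dropping policies since the work of Aiello et al. [1]; see [5] for a survey.

Kesselman et al. [8] formulated the problem for frames of $k$ packets and a FIFO buffer of size $B$. No online algorithm is competitive on arbitrary inputs, so they considered *order-respecting* inputs, in which the $j$th packets of the frames arrive in the same order for every $j$. They gave an $O(k^2)$-competitive algorithm. Kawahara, Kobayashi and Miyazaki [7] reached the optimal order $O(k)$ for $B\ge 2k$ with their *middle-drop* policy.

A switch normally serves many senders, and no common order holds among them. Scalosub et al. [11] therefore introduced the *max frame goodput* problem (MFG). Its input consists of $M$ arbitrarily interleaved streams, and only the packets within a stream arrive in order. They gave an $O((kMB+M)^{k+1})$-competitive deterministic algorithm and a lower bound of $\Omega(kM/B)$. To our knowledge, neither bound has been improved. The two bounds leave open whether the ratio is linear or exponential in $k$, and whether it rises or falls with $B$.

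### 1.1 Our Results

Let $x=kM/B$. We prove the following.

(i) We determine the deterministic competitive ratio of MFG (Corollary 5.2), improving both bounds of [11]. One algorithm, Lowest-Drop and Flush ($LF$), attains all the upper bounds below. Hidden constants depend on $k$ only in the first row.

| Range | Competitive ratio |
|---|---|
| $k$ fixed, any $B\ge k$, any $M$ | $\Theta((1+M/B)^{k-1})$ |
| $B\ge k^2$, $M\ge k^2B$ | $\Theta((M/B)^{k-1}/(k-1)!)$ |
| $B\ge 2k$, $M\ge kB$ | $(\Theta(M/(kB)))^{k-1}$ |
| $B\ge 2k$, $M\le kB$ | $2^{\Theta(\sqrt x)}$ as $x\to\infty$, and $\Theta(1)$ for bounded $x$ |

(ii) We consider the more general problem OMFG, in which each stream is only required to be order-respecting. For $M=1$ this is the setting of [7, 8]. We design an algorithm Middle-Drop and Rotate ($MR$) and prove matching lower bounds (Corollary 6.2). The ratio is $\Theta(M(1+M/B)^{k-1})$ for fixed $k$. With absolute constants, it is $\Theta(kM)$ if $B\ge 2kM$ and $\Theta(Mx^{k-1})$ if $M\ge B\ge k^2$.

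(iii) The randomized competitive ratio of OMFG is $\Theta(kM)$ for all $B\ge 2k$. Randomization thus helps exponentially with many streams, although it gains only a constant factor with one [7].

When $k$ grows, some gaps remain. In particular, the last two rows of the table do not determine the constant in the base or in the exponent, and for $k\le B<2k$ we claim tightness only for fixed $k$.

### 1.2 Used Techniques

For OMFG we use the idea of [7]. When too many $j$th packets are queued, one drops a packet from the middle and keeps both ends. The frames lost between neighboring survivors then have their $j$th packets in one period of $O(B)$ phases. However many such frames there are, an optimal offline algorithm completes only $O(B)$ of them.

With many streams, the buffer may not have room for the ends of every stream, and one period no longer suffices. In analyzing $MR$ we keep the principle of covering the lost frames by short periods, and we bound the number of periods per survivor.

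$MR$ applies middle-drop whenever some stream has two queued packets of the same index. Otherwise it distributes the losses by the standard move-to-back rule. A run of frames lost by index $j$ then splits into a few short periods and a few runs lost by index $j-1$, which gives a recursion.

For MFG we also count short periods, and a much smaller count is possible, because each stream has at most one partly transmitted frame. We describe the state of $LF$ by the convex function that maps $j$ to the number of transmitted packets of index above $j$ in surviving frames. Different periods have states that are far apart. The binomial bound then comes from counting lattice points, and the exponent $\sqrt x$ comes from the metric entropy of convex functions [3].

### 1.3 Related Results

For one order-respecting stream and $k=2$, the optimal ratio is 3 [6]. Emek et al. [4] and Mansour et al. [9] studied frames without order constraints and gave bounds in terms of the burst size. Markovitch and Scalosub [10] considered packets with deadlines and bursts of size $b$, and proved a deterministic lower bound of $\Omega(b^{k-1})$.

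The deterministic adversaries of [4, 10] repeatedly make the surviving frames collide, and so do ours. Theirs keep all frames open simultaneously, which in MFG would need one stream per frame, whereas ours reuse streams. Favoring frames that have made more progress, as $LF$ does, is also a known rule [10, 11]. Our contribution there is the analysis.

## 2 Model Description and Notation

Let $k\ge2$, $B\ge k$ and $M\ge1$, and put
$$B'=B-k+1 .$$
Note that $B'\ge B/k$, and that $B'>B/2$ if $B\ge 2k$.

An input has $M$ *streams*, each a finite sequence of *frames*. A frame $f$ has packets $f[1],\dots,f[k]$, which arrive in phases $\mathrm{arr}(f[1])\le\dots\le\mathrm{arr}(f[k])$. We call $f[j]$ a *$j$-packet* and $j$ its *index*. A packet shows its stream, its frame number and its index.

A stream is *order-respecting* if $\mathrm{arr}(f[j])\le \mathrm{arr}(f'[j])$ for all $j$ whenever $f$ precedes $f'$. It is *serial* if $\mathrm{arr}(f[k])\le\mathrm{arr}(f'[1])$ whenever $f$ precedes $f'$. All streams are serial in MFG and order-respecting in OMFG.

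Each phase has an arrival subphase followed by a delivery subphase. In the former, an algorithm appends arriving packets to a FIFO queue of capacity $B$, and may *drop* arriving or queued packets. In the latter, the head of the queue, if any, is transmitted. A frame is *valid* as long as none of its packets has been dropped, and *completed* once all of them have been transmitted.

Let $V_{ALG}$ be the number of frames that $ALG$ completes, and let $OPT$ be an optimal offline algorithm. $ALG$ is *$c$-competitive* if $V_{OPT}\le cV_{ALG}+c_0$ on every input, where $c_0$ depends only on $k,B,M$. It is *strictly* $c$-competitive if $c_0=0$. For randomized algorithms we use $\mathbb E[V_{ALG}]$ and an oblivious adversary. All our lower bounds allow any $c_0$.

Two facts hold for every algorithm.

**(F1)** A packet that is in the buffer during phase $t$ arrived in $[t-B+1,t]$.

**(F2)** Of the packets arriving in $\ell$ consecutive phases, at most $B+\ell-1$ are ever transmitted.

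Our two algorithms share the following outline. They process the arrivals of a phase one at a time, taking those of one stream by frame number and then by index. A packet of an invalid frame is dropped, and any other packet is appended. If the queue now has $B+1$ packets, an *overflow* occurs. The algorithm then selects a *victim* and drops it together with the later packets of its frame. A *flush* also drops the earlier packets of that frame that are still queued.

Thus at least $B'$ packets remain after an overflow. The packets of a frame are queued by index, and the $j$-packets of a stream by frame number. The transmitted packets of a frame form a prefix of it, so every transmitted $k$-packet completes a frame.

## 3 Upper Bound for Order-Respecting Streams

### 3.1 Algorithm

The *cell* $(i,j)$ consists of the $j$-packets of stream $i$, and its *length* is the number of them in the queue. $MR$ keeps a list $\Lambda$ of all $kM$ cells. The $M$ cells of index $k$ always occupy its first positions.

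---

**Middle-Drop and Rotate**

**At an overflow:**

- **Case 1: some cell has length at least 2.** Among the longest cells take one of smallest index, and let $\ell$ be its length. The victim is its $(\lfloor \ell/2\rfloor+1)$st queued packet.
- **Case 2: every cell has length at most 1.** The victim is the packet of the last nonempty cell in $\Lambda$. We say that this cell is *blocked*.

If $B\ge 2kM$, flush the victim's frame. Otherwise drop only the victim and the later packets of its frame.

**At a delivery:** if the transmitted packet has index below $k$, move its cell to the end of $\Lambda$.

---

Case 2 can occur only if $B<kM$.

### 3.2 Overview of the Analysis

Fix an input, and let $V=V_{MR}$ and $d=\lceil kM/B'\rceil$. Lemma 3.2 handles the case $B\ge 2kM$, so suppose that $B<2kM$.

A *$j$-gap* is a nonempty set of consecutive frames of one stream, none of whose $j$-packets is transmitted by $MR$. Let $\mathcal G_k$ be the family of maximal $k$-gaps. It covers all frames that $MR$ does not complete, and $|\mathcal G_k|\le V+M$.

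Lemma 3.5 assigns a number $n(I)\ge0$ to every $j$-gap $I$. It deletes from $I$ a set of frames of which $OPT$ completes at most $5B(n(I)+1)$. What remains is at most $n(I)+1$ disjoint $(j-1)$-gaps, or nothing if $j=1$. Let $\mathcal G_{j-1}$ be the family obtained in this way from $\mathcal G_j$, and put $w_j=\sum_{I\in\mathcal G_j}(n(I)+1)$. Then $|\mathcal G_{j-1}|\le w_j$ and
$$V_{OPT}\le V+5B\sum_{j=1}^k w_j. \tag{1}$$
Lemma 3.6 gives
$$w_k\le V+M+MV/B',\qquad w_j\le d\,(w_{j+1}+V)\quad(j<k). \tag{2}$$

If $B<kM$, then $d\ge2$, so (2) implies $w_j+2V\le d(w_{j+1}+2V)$. Hence $\sum_j w_j\le 2d^{k-1}(w_k+2V)$, and by (1),
$$V_{OPT}\le V+10Bd^{k-1}\bigl((3+M/B')V+M\bigr).$$
If $B\ge kM$, no cell is ever blocked. In that case every $n(I)$ is zero, and $w_j\le V+M$ for all $j$. We obtain the following theorem.

**Theorem 3.1.** *For OMFG, the competitive ratio of $MR$ is at most*

- *$1+12kM$ if $B\ge 2kM$,*
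- *$1+5kB$ if $kM\le B<2kM$, and*
- *$1+10B(3+M/B')\lceil kM/B'\rceil^{k-1}$ if $B<kM$.*

### 3.3 Analysis of $MR$

For a large buffer, the argument of [7] can be applied within each stream.

**Lemma 3.2.** *If $B\ge 2kM$, then $V_{OPT}\le(1+12kM)V$.*

*Proof.* Let $a=\lfloor B/(2kM)\rfloor\ge B/(4kM)$. At an overflow the longest cell has at least $2a+1$ packets, so the victim has at least $a$ packets of its cell on each side. They belong to valid frames, because $MR$ flushes.

Consider a stream that loses some frame, and let $v$ be its number of completed frames. Its last loss shows that $v\ge 2a$. Mark every $a$th completed frame. The unmarked frames form at most $v/a+1\le 3v/(2a)$ runs, each with at most $a-1$ completed frames.

Take a run $I$ that loses a frame, and consider its last loss, with a victim of index $j$. Every other frame of $I$ that is valid at this moment will be completed. So the first queued packet of the victim's cell belongs to a frame before $I$, and the last one to a frame after $I$. By (F1), all $j$-packets of $I$ arrive within $B$ consecutive phases. By (F2), $OPT$ completes at most $2B$ frames of $I$.

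Thus $OPT$ completes at most $3Bv/a\le 12kMv$ of the frames that $MR$ loses in this stream. Summing over the streams proves the lemma. ∎

From now on let $B<2kM$. The next lemma shows that the packet kept at the head of a cell in Case 1 is not lost because of another cell.

**Lemma 3.3.** *Suppose that Case 1 selects the cell $(i,j)$, and let $f_0[j]$ be its first queued packet. Then $f_0[j]$ is later either transmitted or selected as the victim in Case 2.*

*Proof.* Suppose that $j\ge2$ and that $f_0[j-1]$ is still queued. For every queued packet $f[j]$ of the cell, $f[j-1]$ has not been dropped and was appended no earlier than $f_0[j-1]$. So $f[j-1]$ is also queued. The cell $(i,j-1)$ is then at least as long as $(i,j)$, contrary to the choice of $j$.

Hence all earlier packets of $f_0$ have been transmitted, and $f_0[j]$ can be dropped only as a victim. It stays first in its cell, so Case 1 never selects it. ∎

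Next we show that a block is followed by many transmissions from cells of higher priority.

**Lemma 3.4.** *If a cell $z$ is blocked in phase $t$, then each of the phases $t,\dots,t+B'-1$ transmits a packet whose cell is ahead of $z$ in $\Lambda$ at that moment.*

*Proof.* We maintain the following invariant. When $r<B'$ packets have been transmitted since the block, the queue has at least $B'-r$ packets, and the first $B'-r$ of them lie in distinct cells ahead of $z$. Call these packets the *front*.

The invariant holds just after the block. Appending a packet preserves it. A transmission preserves it as well, since only the cell of the transmitted packet can move.

An overflow whose victim is outside the front drops only packets behind the front. This includes every overflow of Case 1, because each packet of the front is first in its cell. Finally, suppose that Case 2 selects a victim in the front. Its cell is ahead of $z$, and the at least $B'$ remaining packets lie in distinct cells still further ahead. ∎

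Let $I$ be a $j$-gap of stream $i$, and let $z=(i,j)$. Let $\alpha$ and $\beta$ be the arrival phases of the first and last $j$-packets of $I$. Among the phases in $[\alpha+B,\beta-B]$ in which $z$ is blocked, let $t_1$ be the first, and let $t_{r+1}$ be the first that is at least $t_r+B$. Let $n(I)$ be the number of phases so chosen. The intervals $[t_r,t_r+B'-1]$ are the *windows* of $I$. They are disjoint and lie in $[\alpha+B,\beta-1]$.

**Lemma 3.5.** *Delete from $I$ the frames whose $j$-packets arrive in one of the periods*
$$[\alpha,\alpha+B-1],\qquad[\beta-2B+2,\beta],\qquad[t_r-B+1,t_r+B-1]\quad(1\le r\le n(I)).$$
*Then $OPT$ completes at most $5B(n(I)+1)$ deleted frames. The rest of $I$ is empty if $j=1$, and is otherwise a union of at most $n(I)+1$ disjoint $(j-1)$-gaps.*

*Proof.* By (F2), $OPT$ completes at most $2B+3B+3Bn(I)$ deleted frames. Since the stream is order-respecting, the remaining frames form at most $n(I)+1$ runs. It suffices to show that $f\in I$ is deleted whenever $j=1$ or $f[j-1]$ is transmitted. For such a frame, $f[j]$ is the victim of an overflow.

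Suppose first that this overflow is in Case 1, and that the packet $f_0[j]$ of Lemma 3.3 is transmitted. Then $f_0$ precedes $I$, so $\mathrm{arr}(f_0[j])\le\alpha$. By (F1), $\mathrm{arr}(f[j])\le\alpha+B-1$, and $f$ is deleted.

Otherwise $f[j]$ or $f_0[j]$ is the victim when $z$ is blocked in some phase $t$. In both cases (F1) gives $\mathrm{arr}(f[j])\in[t-B+1,t]$. If $t<\alpha+B$, this arrival lies in the first period. If $t>\beta-B$, it lies in the second. In the remaining case $t\in[t_r,t_r+B-1]$ for some $r$, and the arrival lies in the period around $t_r$. ∎

It remains to count the windows.

**Lemma 3.6.** *Any $u$ disjoint $j$-gaps have at most $MV/B'$ windows in total if $j=k$, and at most $(d-1)u+dV$ if $j<k$.*

*Proof.* Windows of different gaps in one stream are disjoint, since the stream is order-respecting. Let $j=k$. Only cells of index $k$ are ahead of a cell of index $k$, so by Lemma 3.4 every window completes $B'$ frames. Each stream therefore has at most $V/B'$ windows.

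Let $j<k$. Call a window *rich* if at least $B'/k$ frames are completed in it. Each stream has at most $kV/B'$ rich windows, so there are at most $dV$ in total.

Now fix a gap $I$, with $z,\alpha,\beta$ as above. No packet of $z$ is transmitted during $[\alpha+B,\beta-1]$: those of frames before $I$ have left the buffer, and those of frames after $I$ have not arrived. So $z$ is not moved in these phases, and each of the $(k-1)M$ movable cells passes from ahead of $z$ to behind it at most once. By Lemma 3.4, more than $(k-1)B'/k$ cells do so in each window that is not rich. Hence $I$ has fewer than $kM/B'$ such windows, that is, at most $d-1$. ∎

## 4 Upper Bound for Serial Streams

### 4.1 Algorithm

Theorem 3.1 applies to MFG and already improves the upper bound of [11]. The following rule makes use of seriality.

---

**Lowest-Drop and Flush**

**At an overflow:** select a queued packet of smallest index as the victim, and flush its frame.

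---

An overflow has *rank* $j$ if its victim has index $j+1$. In that case exactly $j$ packets of the victim's frame are ever transmitted.

### 4.2 Overview of the Analysis

Fix an input and let $V=V_{LF}$. We may assume that an overflow occurs. At least $B'$ packets remain after the last one, and their frames are all completed, so
$$V\ge B'/k. \tag{3}$$

Let $t_1$ be the first phase with an overflow, and let $t_{r+1}$ be the first such phase that is at least $t_r+B'$. This defines phases $t_1,\dots,t_n$. Lemma 4.2 covers the lost frames by $n$ short periods and shows that
$$V_{OPT}\le V+n\cdot\min\{3B,\ 2M+3B/k\}. \tag{4}$$
Lemmas 4.5 and 4.6 bound the number of periods in two ways:
$$n\le 2\Bigl(\frac V{B'}+1\Bigr)\Gamma,\qquad\text{where }\ \Gamma=\binom{\lceil M/B'\rceil+2k-1}{k-1}, \tag{5}$$
$$n\le \frac{5kV}{B'}\,2^{\gamma\sqrt{8kM/B'}}. \tag{6}$$
Here $\gamma$ is an absolute constant. Combining (3)–(6) gives the following theorem.

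**Theorem 4.1.** *For MFG, $LF$ is $(1+6\Gamma B/B')$-competitive. It is strictly $c$-competitive for*
$$c=1+\min\Bigl\{\frac{6(k+1)B}{B'}\,\Gamma,\ \ \frac{10kM+15B}{B'}\,2^{\gamma\sqrt{8kM/B'}}\Bigr\}.$$

### 4.3 Analysis of $LF$

**Lemma 4.2.** *Inequality (4) holds.*

*Proof.* By (F1), every frame lost by $LF$ has a packet arriving in $[t_r-B+1,t_r+B'-1]$ for some $r$. By (F2), $OPT$ transmits at most $3B$ packets arriving in one such period. Among the frames of a serial stream that have a packet in the period, all except the first and the last have all $k$ packets in it. So $OPT$ completes at most $\min\{3B,2M+3B/k\}$ frames with a packet in the period. ∎

The next lemma is the counterpart of Lemma 3.4.

**Lemma 4.3.** *After an overflow of rank $j$ in phase $t$, each of the phases $t,\dots,t+B'-1$ transmits a packet of index above $j$.*

*Proof.* We claim that after $r<B'$ further transmissions, the queue begins with $B'-r$ packets of index above $j$. This holds just after the overflow, and only a later overflow could violate it.

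If the later victim has index at most $j$, it lies behind these packets. It is the foremost queued packet of its frame, so the flush does not affect them. If it has index above $j$, then so do all the remaining packets, and there are at least $B'$ of them. ∎

We now define the state of $LF$, using a shift $h\in\{0,\lfloor B'/2\rfloor\}$. For a frame $f$ that is valid at the start of phase $t$, let $c_t(f)$ be the number of its packets transmitted before phase $t+h$. For the other frames let $c_t(f)=0$. Call $f$ *partial at $t$* if $0<c_t(f)<k$. For $0\le j\le k$, put
$$\Phi_j(t)=\sum_f\max\{c_t(f)-j,\,0\}.$$
This is convex in $j$, and $\Phi_k(t)=0$. Moreover, $\Phi_{k-1}(t)$ counts the frames with $c_t(f)=k$, so it is at most $V$.

**Lemma 4.4.** *(a) At most $M$ frames are partial at $t$.*

*(b) Let $t<t'$, and suppose that every overflow in the phases $[t,t'-1]$ has rank at most $j$. Then $\Phi_j(t')-\Phi_j(t)$ is the number of packets of index above $j$ transmitted in $[t+h,t'+h-1]$.*

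*Proof.* (a) Suppose that $f$ precedes $f'$ in one stream and that both are partial at $t$. Then $f'[1]$ is transmitted in a phase $t''<t+h$. All packets of $f$ were processed before $f'[1]$, but not all were transmitted before it. So $f$ was flushed in some phase $t^*\in[t,t'']$. This overflow has rank at least 1, because $c_t(f)\ge1$. As $t''\le t^*+B'-1$, Lemma 4.3 forbids transmitting a 1-packet in phase $t''$, a contradiction.

(b) $\Phi_j(t)$ counts the packets of index above $j$ that are transmitted before phase $t+h$ and belong to frames valid at the start of phase $t$. A frame flushed in $[t,t'-1]$ never has such a packet. A frame flushed before phase $t$ has no packet transmitted in phase $t$ or later. The claim follows. ∎

We are ready to count the periods. The first count rounds the state to a lattice.

**Lemma 4.5.** *Inequality (5) holds.*

*Proof.* Take $h=0$, and let $F_\ell(t)=\lfloor\Phi_\ell(t)/B'\rfloor$. Call a phase $t$ *busy* if an overflow occurs in $[t-B'+1,t]$, and let $\lambda(t)$ be the largest rank of these overflows. There are at least $nB'$ busy phases. By Lemma 4.3, a busy phase $t$ transmits a packet of index above $\lambda(t)$. Its *signature* is
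$$(j,F_j(t),\dots,F_{k-1}(t)),\qquad\text{where } j=\lambda(t).$$

We first show that at most $B'$ phases share a signature. Let $t<t'$ be the first and last of them. Suppose that the largest rank in $[t,t'-1]$ is $j'>j$, attained in phase $t^*$. Since $\lambda(t')=j$, we have $t^*\le t'-B'$. Lemmas 4.3 and 4.4(b) then give $\Phi_{j'}(t')\ge\Phi_{j'}(t)+B'$, contradicting $F_{j'}(t)=F_{j'}(t')$.

So Lemma 4.4(b) applies to $j$, and every phase with this signature other than $t'$ contributes one to $\Phi_j(t')-\Phi_j(t)$. This difference is at most $B'-1$, as required. Consequently, $n$ is at most the number of signatures.

To count signatures, fix $j$, and put $q=k-1-j$ and $m=\lceil M/B'\rceil$. A signature is determined by $F_{k-1}$, which takes at most $V/B'+1$ values, and by the $q$ integers
$$e_\ell=F_{\ell-1}-2F_\ell+F_{\ell+1}\qquad(j<\ell<k).$$
Convexity of $\Phi$ gives $e_\ell>-2$. By Lemma 4.4(a), $\Phi_j-\Phi_{j+1}\le\Phi_{k-1}+M$, and therefore
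$$\sum_\ell e_\ell=F_j-F_{j+1}-F_{k-1}<M/B'+2 .$$
The $q$ integers $e_\ell+1$ are thus nonnegative with sum at most $m+1+q$. This leaves at most $\binom{m+1+2q}{q}$ choices. This coefficient at least doubles when $q$ increases by one, so its sum over $0\le q\le k-1$ is at most $2\Gamma$. ∎

The second count uses the following known result.

**Bronshtein's theorem** ([3]; see also [12, Section 2.7]). *There is an absolute constant $\gamma$ such that, for every $\delta>0$, the convex 1-Lipschitz functions from $[0,1]$ to $[0,1]$ can be covered by at most $2^{\gamma/\sqrt\delta}$ balls of radius $\delta$ in the supremum norm.*

**Lemma 4.6.** *Inequality (6) holds.*

*Proof.* Take $h=\lfloor B'/2\rfloor$. Let $t<t'$ be two of the phases $t_1,\dots,t_n$. Let $j$ be the largest rank in $[t,t'-1]$, attained in phase $t^*$. Since $t'-t\ge B'$, the intervals $[t^*,t^*+B'-1]$ and $[t+h,t'+h-1]$ share at least $\min\{B'-h,h+1\}\ge B'/2$ phases. By Lemmas 4.3 and 4.4(b),
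$$\Phi_j(t')-\Phi_j(t)\ge B'/2. \tag{7}$$

For $u\in[0,1]$ define
$$\varphi_t(u)=\frac1{kM}\sum_{f\text{ partial at }t}\max\{c_t(f)-ku,\,0\}.$$
By Lemma 4.4(a), this function is convex and 1-Lipschitz, with values in $[0,1]$. For every $j$ we have
$$\Phi_j(t)=(k-j)\Phi_{k-1}(t)+kM\varphi_t(j/k).$$

Apply Bronshtein's theorem with $\delta=B'/(8kM)$. Label each $t_r$ with a ball containing $\varphi_{t_r}$ and with the integer $\lfloor 4k\Phi_{k-1}(t_r)/B'\rfloor$. If two of these phases had equal labels, their values of $\Phi_j$ would differ by less than $B'/4+B'/4$ for every $j$, contrary to (7). By (3), the integer takes at most $4kV/B'+1\le 5kV/B'$ values. This proves (6). ∎

## 5 Lower Bounds for Deterministic Algorithms

In this section and the next, a *burst* is one phase of arrivals followed by $B$ phases without arrivals. At most $B$ packets of a burst are transmitted. Packets arrive *singly* if each has a phase to itself. On an input made of bursts and single arrivals, an offline algorithm can transmit all single packets together with any $B$ packets of each burst.

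We begin with serial streams.

**Theorem 5.1.** *Let $s$ and $L$ be positive integers with $sL\le k$. Put $g=\lfloor B/s\rfloor$ and $m=\lfloor M/g\rfloor$, and suppose that $m\ge2$. Then every deterministic algorithm for MFG has competitive ratio at least $\binom{m+L-3}{L-1}$.*

*Proof.* Fix an algorithm $ALG$. We define a procedure $P(\ell,n)$ that runs on $ng$ *free* streams, that is, streams with no partly arrived frame. It ends with $g$ *held* frames, in distinct streams, of which exactly $\ell s$ packets each have arrived. Every other frame that it starts has fully arrived and is invalid for $ALG$.

1. If $\ell=1$, take a new frame in each of the $ng$ streams. If $\ell\ge2$, run $P(\ell-1,n),P(\ell-1,n-1),\dots,P(\ell-1,1)$, each on those streams that are still free, and take the $ng$ frames that they hold.
2. Send the next $s$ packets of all these frames in one burst. At most $g$ of the frames remain valid.
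3. Hold $g$ of the frames, including all valid ones. Send the remaining packets of the others singly.

Run $P(L,m)$, and then send the remaining packets of the held frames singly. All streams are serial, and $ALG$ completes at most $g$ frames.

In every call $P(1,n)$ with $n\ge2$, an offline algorithm can complete $g$ of the frames that are not held. They have $gs\le B$ packets in that burst and none in any other. Let $a(\ell,n)$ be the number of such calls within $P(\ell,n)$. Then $a(\ell,1)=0$, and for $n\ge2$ we have $a(1,n)=1$ and $a(\ell,n)=\sum_{n'=2}^{n}a(\ell-1,n')$ when $\ell\ge2$. By induction, $a(\ell,n)=\binom{n+\ell-3}{\ell-1}$ for $n\ge2$.

Hence $OPT$ completes at least $g\binom{m+L-3}{L-1}$ frames. All streams are free at the end, so the construction can be repeated to overcome any additive constant. ∎

Together with Theorem 4.1, this yields the table in Section 1.1.

**Corollary 5.2.** *Let $R$ be the optimal deterministic competitive ratio of MFG.*

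*(a) For fixed $k$, $R=\Theta((1+M/B)^{k-1})$.*

*(b) If $B\ge k^2$ and $M\ge k^2B$, then $R=\Theta((M/B)^{k-1}/(k-1)!)$.*

*(c) If $B\ge2k$ and $M\ge kB$, then $\bigl(\frac{M}{3kB}\bigr)^{k-1}\le R\le 13\bigl(\frac{8eM}{kB}\bigr)^{k-1}$.*

*(d) If $B\ge 2k$ and $M\le kB$, then $2^{\sqrt x/2-3}\le R\le 1+(20x+30)2^{4\gamma\sqrt x}$.*

*Proof.* For $M\ge 2B$, Theorem 5.1 with $s=1$ and $L=k$ gives
$$R\ge\binom{\lfloor M/B\rfloor+k-3}{k-1}\ge\frac{(M/B-2)^{k-1}}{(k-1)!}. \tag{8}$$
Also, $\Gamma\le (M/B'+2k)^{k-1}/(k-1)!$.

(a) This follows from these two bounds, Theorem 4.1, $B'\ge B/k$ and $R\ge1$.

(b) Here $M/B'+2k\le(1+\frac3{k-1})M/B$ and $M/B-2\ge(1-2/k^2)M/B$. The $(k-1)$st powers of the two factors are at most $e^3$ and at least $1/2$, respectively.

(c) Use $(p/r)^r\le\binom pr\le(ep/r)^r$. The upper entry of the coefficient in (8) is at least $M/(3B)$, and that of $\Gamma$ is at most $4M/B$.

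(d) The upper bound is Theorem 4.1 with $B'>B/2$. For the lower bound we may assume $x\ge16$. Take $L=\lfloor\sqrt x\rfloor\le k$ and $s=\lfloor k/L\rfloor\ge k/(2L)$. Then $g\le 2LB/k$, so $m\ge\lfloor\sqrt x/2\rfloor\ge2$. Finally,
$$\binom{m+L-3}{L-1}\ge2^{\min\{m-2,\,L-1\}}\ge 2^{\sqrt x/2-3}.\qquad∎$$

With order-respecting streams, an adversary can keep all indices of a stream active at the same time. This gives a larger bound.

**Theorem 5.3.** *Let $y=(k-1)M/B$. Every deterministic algorithm for OMFG has competitive ratio at least $\max\{B,M\}\,y^{k-1}-M/B$.*

*Proof.* Fix an algorithm $ALG$ and positive integers $T$, $D$ and $Q\ge kM$. Put $N=(k-1)M$ and $T_r=TD^{Q+k-1-r}$. Stream $i$ consists of *batches* $(i,1),\dots,(i,Q)$, in this order, where batch $(i,s)$ has $BT_s$ frames. Each batch has a *core* of consecutive frames, which is initially the whole batch.

*Packets of index below $k$.* These arrive in rounds $r=1,\dots,Q+k-2$. For $1\le j<k$, the $j$-packets of batch $(i,s)$ arrive in round $s+j-1$, and the batch is *active* in these rounds. At most $N$ batches are active in a round. We ensure that at the start of round $r$, the core of every active batch with $s<r$ has at most $T_r$ valid frames.

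Round $r$ contains $T_r$ bursts. In each burst, every batch with $s=r$ sends its next $B$ 1-packets. Every other active batch sends the packet of its next core frame that was valid at the start of the round, if there is one. All other packets of the round arrive singly before, between or after the bursts, so that each batch sends its packets in frame order.

After the round, consider an active core with $v$ valid frames. Cut it into $q=\lfloor v/T_{r+1}\rfloor+1$ consecutive parts with at most $T_{r+1}$ valid frames each, and keep a largest part as the new core.

Every valid frame of an active core had a packet in a burst of this round. So the values $v$ sum to at most $BT_r$. If we pad the values $q$ with ones to obtain $N$ terms, their sum is at most $BD+N$. By the AM–GM inequality, their product is at most $(D/y+1)^N$.

*Choosing one core per stream.* Let $\pi(i,s)$ be the product of the $k-1$ values $q$ of batch $(i,s)$. After its last round, the core has at least $BT_s/\pi(i,s)$ frames, of which at most $T_{s+k-1}$ are valid. Cut it once more, into $T_{s+k-1}/T$ parts with at most $T$ valid frames each, and keep a largest part. The core now has at least $TBD^{k-1}/\pi(i,s)$ frames.

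The product of all $MQ$ values $\pi(i,s)$ is at most $(D/y+1)^{N(Q+k-2)}$. By AM–GM again, the average size of a core is at least $TW$, where
$$W=BD^{k-1}(D/y+1)^{-(k-1)(Q+k-2)/Q}.$$

In stream $i$ choose the batch $s_i\equiv s+ik\pmod Q$. By averaging over $s$, we can make the $M$ chosen cores contain at least $MTW$ frames in total. Since $Q\ge kM$, any two of the $s_i$ differ by at least $k$, so no two chosen batches are active in the same round. An offline algorithm can therefore transmit all packets of index below $k$ of the chosen cores.

*Packets of index $k$.* First, the $k$-packets of all frames that precede the chosen cores arrive in one burst. Then come $T$ bursts, each containing the $k$-packet of the next valid frame, if any, of every chosen core. The other $k$-packets of these cores arrive singly at their places in frame order. Finally, all remaining $k$-packets arrive in one burst.

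Every stream is order-respecting, and
$$V_{ALG}\le 2B+T\min\{B,M\},\qquad V_{OPT}\ge MTW-T\max\{M-B,0\}.$$
Let $T\to\infty$, then $Q\to\infty$, and then $D\to\infty$. Since $W\to By^{k-1}$, the theorem follows. ∎

## 6 Lower Bound for Randomized Algorithms

The following construction extends the one given in [7] for a single stream.

**Theorem 6.1.** *Every randomized algorithm for OMFG has competitive ratio at least $(k-1)M$.*

*Proof.* Give each stream $k-1$ batches of $BT$ frames. First, for every $s$, the packets of index below $k-s$ of the $s$th batch of each stream arrive singly, in frame order. Then come $T$ bursts. Each contains the next $B$ packets of index $k-s$ from the $s$th batch, for every $s$ and every stream.

At most $BT$ frames remain valid. So some batch has at most $BT/((k-1)M)$ valid frames in expectation. This batch can be chosen without knowing the random choices of the algorithm.

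Next, all remaining packets of index below $k$ arrive singly, in frame order. The $k$-packets of the chosen batch arrive singly between two bursts. The second burst contains the $k$-packets of the later frames of its stream, and the first contains all other $k$-packets.

The streams are order-respecting, $V_{OPT}\ge BT$, and $\mathbb E[V_{ALG}]\le BT/((k-1)M)+2B$. Letting $T\to\infty$ proves the theorem. ∎

**Corollary 6.2.** *The optimal deterministic competitive ratio of OMFG is $\Theta(M(1+M/B)^{k-1})$ for fixed $k$. With absolute constants, it is $\Theta(kM)$ if $B\ge2kM$, and $\Theta(Mx^{k-1})$ if $M\ge B\ge k^2$. The optimal randomized competitive ratio is $\Theta(kM)$ whenever $B\ge2k$.*

*Proof.* The deterministic upper bounds follow from Theorem 3.1. For fixed $k$ we use $B'\ge B/k$. For $M\ge B\ge k^2$ we use $\lceil kM/B'\rceil=(1+O(1/k))x$.

The lower bounds follow from Theorem 6.1 if $M<B$. If $M\ge B$, Theorem 5.3 gives a ratio of at least $My^{k-1}/2\ge Mx^{k-1}/(2e)$.

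For the randomized upper bound, choose one stream uniformly at random, drop all other packets, and run $MR$ with $M=1$. Since $V_{OPT}$ is at most the sum of the optima of the individual streams, Lemma 3.2 gives the ratio $(12k+1)M$. Theorem 6.1 matches this up to a constant factor. ∎
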